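\documentclass[12pt]{article}

\newtheorem{theorem}{Theorem}
\def\proof{\noindent{\it Proof.}\ }
\def\qed{\hfill\fbox{\rule{0em}{.3em}\rule{.3em}{0em}}\vspace{1em}}

\begin{document}

\title{\Large A Short Analysis of the Marking Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\it marking algorithm\/} of Fiat, Karp, Luby, McGeoch, Sleator and
Young is a randomized on-line rule for managing a memory of $k$ pages.
Their main theorem says that it is $2H_k$-competitive, where $H_k$ is
the $k$th harmonic number. We give a simpler proof. It counts evicted
pages instead of faulting requests, and one estimate then covers all
$k$ pages present at the start of a phase. There is no classification
of requests and no potential function.

A few more lines give the exact competitive factor $2H_k-1$, which
Achlioptas, Chrobak and Noga obtained by means of work functions.
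\end{abstract}

\section{Introduction}

A cache has room for $k$ pages. When a page outside the cache is
requested, a {\it fault\/} occurs: the page is brought in and another
one is evicted. A paging algorithm chooses the evictions so as to keep
the number of faults small, and it is {\it on-line\/} if it chooses
without seeing later requests. A randomized on-line algorithm $A$ is
{\it $c$-competitive\/} if, for some constant $a$,
\[
\overline{C_A}(\sigma)\;\le\;c\cdot C_B(\sigma)+a
\]
for all request sequences $\sigma$ and all algorithms $B$, including
off-line ones. Here $\overline{C_A}(\sigma)$ is the expected cost of
$A$, $C_B(\sigma)$ is the cost of $B$, and $\sigma$ is fixed before $A$
makes its random choices.

Sleator and Tarjan \cite{st} proved that the best deterministic factor
is $k$. Fiat {\em et al.} \cite{fklmsy} introduced the marking algorithm
and proved that it is $2H_k$-competitive, where
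$H_k=1+\frac12+\cdots+\frac1k$. This is the theorem that we reprove.
They also showed that no randomized algorithm beats $H_k$, a factor
later attained by McGeoch and Sleator \cite{ms}. Achlioptas, Chrobak and
Noga \cite{acn} used work functions to show that the exact factor of the
marking algorithm is $2H_k-1$.

The proof in \cite{fklmsy} divides the requests into phases. If a phase
brings in $m$ pages not used in the previous one, a potential argument
charges $m/2$ to the off-line algorithm, and a probability calculation
charges at most $mH_k$ to the marking algorithm. The simplest earlier
version known to us is that of Young \cite[Section 3]{young}, which
replaces the potential by a count over two consecutive phases. Its
probability calculation still sorts the requests into new, old and
repeated ones. It pays for the $m$ new requests, estimates the $k-m$ old
ones separately, obtains the total $m(1+H_k-H_m)$, and then bounds this
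by $mH_k$. Other analyses give a factor $O(\log k)$ by following chains
of evictions \cite{lv}, or by combining a potential function with dual
fitting \cite{ipsvw}.

We keep Young's count and simplify the probability calculation. Each of
the $k$ pages in the cache at the start of a phase is evicted at most
once in that phase, and the one needed $s$th from last is evicted with
probability at most $m/s$. The sum over $s$ is $mH_k$. New and old
requests are never distinguished, and an unfinished last phase needs no
separate treatment. The saving is greater for the exact factor, which
follows on replacing the single term $m/1$ by $1$.

Several ingredients are borrowed. The phases and the symmetry among
unmarked pages come from \cite{fklmsy}, and Young applies the estimate
$m/s$ to old requests. Eviction chains \cite{lv} are also a way of
counting evictions, and Im {\em et al.} \cite{ikpp} analyze such chains
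using the same ordering of pages as ours. The bound of one off-line
fault per phase is the classical argument of \cite{st}. Our contribution
is the direct page-by-page sum and the short derivation of $2H_k-1$ from
it. The proofs below rely on no outside result.

\vspace{1em}

Section 2 fixes the terminology. Section 3 proves the theorem of Fiat
{\em et al.} and then sharpens it. Section 4 checks that the sharpened
bound is exact.

\section{Server problems}

As in \cite{fklmsy}, we describe paging as the {\it uniform $k$-server
problem\/} \cite{mms}. The pages are $n>k$ vertices, and the cache is
the set of vertices {\it covered\/} by $k$ servers. Each requested
vertex must be covered when its turn comes, and each move of a server
costs one.

All algorithms start on the vertices $1,\ldots,k$, and our upper bounds
then hold with $a=0$. If $B$ may start elsewhere, compare with the
algorithm that first spends at most $k$ moves to reach $B$'s starting
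position. This changes only the constant $a$.

\section{The marking algorithm}

The marking algorithm $M$ starts with marks on $1,\ldots,k$ and handles
a request to a vertex $v$ in two steps.
\begin{description}
\item[Marking:] Mark $v$. If this makes $k+1$ marks, erase all but the
one on $v$.
\item[Serving:] If $v$ is uncovered, pick uniformly at random one of the
servers standing on unmarked vertices, and move it to $v$.
\end{description}
No server ever leaves a marked vertex, so after each request all marked
vertices are covered.

Fix $\sigma$. Each request that erases marks begins a new {\it phase\/}.
Number these phases $1,\ldots,N$, and let phase $0$ be the time before
them, in which $M$ pays nothing. Let $P_i$ be the set of vertices marked
at the end of phase $i$. Thus $P_0=\{1,\ldots,k\}$, and for $i\ge1$ the
set $P_i$ consists of the vertices requested in phase $i$. The phases
and these sets depend only on $\sigma$. When phase $i\ge1$ begins, the
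$k$ vertices of $P_{i-1}$ are marked, so they are exactly the vertices
that $M$ covers. Define $m_i$ by
\[
|P_{i-1}\cup P_i|=k+m_i .
\]

\begin{theorem}[Fiat et al.]
\label{main}
For all $k$ and $n$, the marking algorithm is $2H_k$-competitive.
\end{theorem}

\proof
In the course of phases $i-1$ and $i$, any algorithm $B$ covers all
$k+m_i$ vertices of $P_{i-1}\cup P_i$. Having only $k$ servers, it makes
at least $m_i$ moves in these two phases. Summing over $i$ counts each
move at most twice, so
\begin{equation}
\label{off}
\sum_{i=1}^N m_i\;\le\;2\,C_B(\sigma).
\end{equation}

Now consider $M$ in phase $i$. A server that moves lands on a marked
vertex and stays there for the rest of the phase. The cost of the phase
is therefore the number of servers that move.

List $P_{i-1}$ as $v_1,\ldots,v_k$ by time of first request in the
phase, {\it latest first\/}, with the unrequested vertices at the head
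of the list. Let $p_s$ be the probability that the server starting on
$v_s$ moves. Stop the phase just before its first request to $v_s$, or
at its end if there is none. That server moves in the phase exactly when
$v_s$ is uncovered at this moment, since no server can enter $v_s$
earlier and none can leave it later.

None of $v_1,\ldots,v_s$ has yet been requested in the phase. Exchanging
the names of two of them changes neither $M$'s state at the start of the
phase nor the requests since then, and $M$'s rules ignore names. So each
of the $s$ vertices is uncovered with the same probability $p_s$. But at
most $m_i$ of them are uncovered, because $M$ always covers $k$ of the
$k+m_i$ vertices of $P_{i-1}\cup P_i$. Taking expectations gives
\begin{equation}
\label{on}
s\,p_s\;\le\;m_i .
\end{equation}
Hence the phase has expected cost $p_1+\cdots+p_k\le m_iH_k$, and
(\ref{off}) gives $\overline{C_M}(\sigma)\le 2H_k\,C_B(\sigma)$.
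\qed

The same two inequalities yield the sharper bound of \cite{acn}, as well
as the bound of \cite{fklmsy} for $k+1$ vertices.

\begin{theorem}[Achlioptas et al.; Fiat et al.]
\label{sharp}
The marking algorithm is $(2H_k-1)$-competitive. If $n=k+1$, it is
$H_k$-competitive.
\end{theorem}

\proof
Let $t_0$ be the starting time, and let $t_i$ be the time at which $B$
has just served the first request of phase $i$. That request lies
outside $P_{i-1}$, so from $t_{i-1}$ to $t_i$ inclusive $B$ covers $k+1$
different vertices, and must move. Thus $N\le C_B(\sigma)$.

Use $p_1\le1$ for the first server and (\ref{on}) for the others. With
(\ref{off}) this gives
\[
\overline{C_M}(\sigma)\;\le\;N+(H_k-1)\sum_{i=1}^N m_i
\;\le\;(2H_k-1)\,C_B(\sigma).
\]
If $n=k+1$, every $m_i$ is $1$, and the middle expression is
$NH_k\le H_k\,C_B(\sigma)$.
\qed

\section{A lower bound}

The upper bounds are now proved. To confirm that the argument loses
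nothing, we include the matching lower bound of \cite{acn}. The sequence
used here extends the example given in \cite{fklmsy} for $k=2$ and
$n=4$.

\begin{theorem}[Achlioptas et al.]
If $k\ge2$ and $n\ge k+2$, the marking algorithm is not $c$-competitive
for any $c<2H_k-1$.
\end{theorem}

\proof
We use only $k+2$ vertices. Suppose that a phase starts with $M$ on a
set $P$ and $B$ on $(P\setminus\{z\})\cup\{x\}$, where $z\in P$ and
$x\notin P$. One move of $B$ arranges this for the first phase. Let $y$
be the other vertex outside $P$, and choose $w\in P\setminus\{z\}$.
Request $x$, then $y$, then the $k-2$ vertices of $P\setminus\{z,w\}$.

Algorithm $B$ serves the phase with one move, from $x$ to $y$. If $P'$
is the set just requested, then $M$ ends on $P'$ and $B$ ends on
$(P'\setminus\{x\})\cup\{w\}$. The construction can therefore be
repeated indefinitely.

Algorithm $M$ pays for $x$ and $y$. In the notation of the proof of
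Theorem~\ref{main}, the remaining requests are $v_k,\ldots,v_3$. Just
before the request to $v_s$, exactly two of the $k+2$ vertices are
uncovered. Both are among $v_1,\ldots,v_s$, since all the others are
marked. By symmetry this request has expected cost $2/s$. So each phase
has expected cost $2+\sum_{s=3}^k 2/s=2H_k-1$ for $M$, and cost $1$ for
$B$.
\qed

\end{document}
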